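# Best rank-one approximations can be chosen symmetric: a proof by the difference of two squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedland proved that a real tensor that is symmetric within given blocks of indices has a best rank-one approximation with the same symmetries. The case of one block is a theorem of Banach. We prove the full statement from one observation: by the formula for a difference of two squares, a product of unit linear forms can be an extreme point among such products only if its factors agree up to sign within each block. The proof uses no induction, spectral theory or calculus, and it treats all blocks at once.

## 1. Introduction

### The theorem

Let $T=[t_{k_1\dots k_d}]\in\mathbb R^{n_1}\otimes\dots\otimes\mathbb R^{n_d}$. Vectors and tensors carry the standard inner product and norm. A *best rank-one approximation* of $T$ is a nearest tensor of the form $s\,x_1\otimes\dots\otimes x_d$, with $s\in\mathbb R$ and unit vectors $x_i\in\mathbb R^{n_i}$.

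Fix a partition of $\{1,\dots,d\}$ into *blocks*, with $n_i=n_j$ whenever $i$ and $j$ are in the same block. A tensor is *block-symmetric* if its entries do not change when two indices in the same block are interchanged.

**Theorem 1** (Banach [1] for one block; Friedland [7, Theorem 1]). *Every nonzero block-symmetric tensor has a block-symmetric best rank-one approximation.*

The partition is arbitrary. Taking it to be the symmetric decomposition of $T$ gives exactly the statement in [7].

### Earlier proofs

The one-block case has been proved many times.

- **Proofs through polynomial inequalities** go back to Kellogg [13] and van der Corput and Schaake [6]. Hörmander's proof [11] uses Grace's theorem. See [4] for the history and the connection with the Bernstein–Szegő inequality.
- **Proofs by bisection** replace two vectors $x,y$ of a maximizing tuple by two copies of $(x+y)/\|x+y\|$. One then needs a convergent iteration or a quantity that this replacement increases. The shortest earlier proof I know is of this kind. I recall it from Bochnak and Siciak [2], with credit to Łojasiewicz, and reconstruct it in Section 3. A constructive proof is given in [14], and a very short bisection proof for $d$ a power of two is given in [12].
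- **Proofs in the tensor literature** include [5], [7] and [17]. Friedland [7] first classifies the exceptional $2\times2\times2$ tensors. He then uses an induction on $d$, a perturbation, a reduction to dimension two, and an induction on the number of blocks.

Friedland and Ottaviani [9] proved in addition that the best approximation is unique for almost every block-symmetric tensor.

### What is new

The contribution is the proof in Section 2. It identifies the possible extreme points of a set of polynomials that does not depend on $T$, and the theorem follows immediately.

The ingredients are classical. The polarization identity and the parallelogram law also underlie the bisection proofs; see, for example, [3, Section 2]. Convex hulls of powers also appear in earlier work. Ryan and Turett [16] studied their extreme points, and Friedland and Lim [8, Section 5] deduced the dual, nuclear-norm form of Banach's theorem *from* that theorem. Here the extreme-point statement is proved directly and Theorem 1 is its consequence. To my knowledge this argument has not appeared before.

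## 2. Proof of Theorem 1

We begin with the usual reformulation. If $X=x_1\otimes\dots\otimes x_d$ with unit vectors $x_i$, then
$$\|T-sX\|^2=\|T\|^2-\langle T,X\rangle^2+(s-\langle T,X\rangle)^2 .$$
Since $X$ may be replaced by $-X$, the best rank-one approximations are the tensors $\langle T,X\rangle X$ for which $\langle T,X\rangle$ is maximal. Call a tuple of unit vectors *aligned* if $x_i=\pm x_j$ whenever $i$ and $j$ are in the same block. In that case $X$ is block-symmetric, so it suffices to find an aligned maximizer.

**Step 1: regard vectors as linear forms.** Give each block its own commuting variables, one for each coordinate. Identify a vector in position $i$ with the linear form having the same coefficients, in the variables of the block of $i$.

A product $e_{k_1}\cdots e_{k_d}$ of standard basis vectors is then a monomial, and it determines $(k_1,\dots,k_d)$ up to permutations within blocks. Since $T$ is block-symmetric, $L(e_{k_1}\cdots e_{k_d})=t_{k_1\dots k_d}$ defines a linear functional on the span of these monomials. Expanding the product gives
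$$\langle T,x_1\otimes\dots\otimes x_d\rangle=L(x_1\cdots x_d).$$
We must therefore maximize $L$ on the compact set of polynomials
$$P=\{x_1x_2\cdots x_d:\ \|x_1\|=\dots=\|x_d\|=1\}.$$

**Step 2: maximize at an extreme point.** Like any linear functional on a nonempty compact set, $L$ has a maximizer $p\in P$ that does not lie strictly between two distinct points of $P$.

Indeed, take a maximizer $p$ whose coefficient vector has the greatest Euclidean length. If $p$ lay strictly between two distinct points of $P$, both would be maximizers, and one would be longer than $p$.

**Step 3: extreme points are aligned.** Write $p=x_1\cdots x_d$ with unit factors, and suppose the tuple is not aligned. Then $p=xyq$, where $x\ne\pm y$ are two factors from the same block and $q\neq0$ is the product of the other factors. Write
$$\frac{x+y}{2}=au,\qquad \frac{x-y}{2}=bv,$$
with $a,b>0$ and unit vectors $u,v$. The parallelogram law gives $a^2+b^2=1$, and
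$$p=(au+bv)(au-bv)\,q=a^2\,\big(u\cdot u\cdot q\big)+b^2\,\big(v\cdot(-v)\cdot q\big).\tag{$*$}$$
The two products on the right belong to $P$. They are distinct, because their difference $(u^2+v^2)q$ is a product of nonzero polynomials. Thus $p$ lies strictly between them, contrary to Step 2. The tuple is therefore aligned. $\blacksquare$

## 3. Comparison with the bisection proof

For one block, the short bisection proof runs as follows. Here a maximizer is a tuple of unit vectors maximizing $|\langle T,x_1\otimes\dots\otimes x_d\rangle|$.

1. Apply polarization, the triangle inequality and the parallelogram law, and examine the case of equality. This shows that if $(x,y,\dots)$ is a maximizer and $x+y\ne0$, then so is $(u,u,\dots)$, where $u=(x+y)/\|x+y\|$.
2. Choose a vector $w$ that is not orthogonal to any entry of some maximizer. Change signs and choose $\varepsilon>0$ so that $\langle w,x_i\rangle\ge\varepsilon$ for all $i$.
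3. On the compact set of maximizers satisfying these constraints, maximize the potential $\sum_i\langle w,x_i\rangle$.
4. If two entries differ, check that their bisection is defined, preserves the constraints, and strictly increases the potential.

To obtain Theorem 1, one repeats this block by block. The argument can be shortened by using the potential $\|\sum_i x_i\|$. That version still needs item 1, a sign argument to exclude $x=-y$, and an inequality showing that the potential increases.

In Section 2, the identity $(*)$ is the only computation specific to the problem. There is no potential to devise and estimate, and no signs are normalized. Antipodal vectors need no special treatment, and no step is repeated over the blocks. The saving comes from keeping both terms of $(*)$: bisection follows only the $u$ term and must show that it makes progress, whereas the two terms together already show that $p$ is not extreme.

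The cost is the change of notation in Step 1. A choice by compactness also remains, but it is now the textbook fact in Step 2, which has nothing to do with tensors.

## 4. Further consequences of the identity

Nothing in this section is needed for Theorem 1. We show that $(*)$ also gives the dual form of the theorem and generic uniqueness, which is the second result of [7]. We use three standard facts in finite dimensions.

- **(F1)** The convex hull of a nonempty compact set $P$ is the convex hull of its own extreme points, and these points belong to $P$ [15, §§17–18].
- **(F2)** A finite convex function on a Euclidean space is differentiable almost everywhere [15, Theorem 25.5].
- **(F3)** A set defined by a first-order formula in real polynomial equations and inequalities is semialgebraic (Tarski–Seidenberg). A semialgebraic set of measure zero lies in the zero set of a nonzero polynomial. See [10, Section 3], where these facts are used in the same way.

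Let $P_0\subset P$ be the set of products of aligned tuples.

**Corollary 2.** *Every element of $P$ is a convex combination of elements of $P_0$. In particular, a product of $d$ unit linear forms on $\mathbb R^n$ is a convex combination of signed powers $\pm u^d$ with $\|u\|=1$.*

*Proof.* By $(*)$, the product of a tuple that is not aligned is not an extreme point of the convex hull of $P$. Apply (F1). $\blacksquare$

For one block, this is the convex-hull form of the nuclear-norm theorem in [8].

**Corollary 3.** *If a nonzero block-symmetric tensor $T$ has only one block-symmetric best rank-one approximation, then it has no other best rank-one approximation.*

*Proof.* The polynomial $x_1\cdots x_d$ depends only on the tensor $x_1\otimes\dots\otimes x_d$. By hypothesis, then, exactly one element $p_0\in P_0$ maximizes $L$ on $P$.

By Corollary 2, any maximizer in $P$ is a convex combination, with positive weights, of elements of $P_0$. All of these must be maximizers, so all equal $p_0$. Hence $p_0$ is the only maximizer in $P$.

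A maximizing tuple that is not aligned would give two distinct maximizers in $P$, by $(*)$. So every maximizing tuple is aligned, and every best rank-one approximation is block-symmetric. $\blacksquare$

**Corollary 4** (compare [7, Section 6], [9] and [10]). *Let $W$ be the space of block-symmetric tensors. Outside the zero set of some nonzero polynomial on $W$, the best rank-one approximation is unique and block-symmetric.*

*Proof.* We use differentiability almost everywhere, as in [9]. For $S\in W$, let $M(S)$ be the maximum of $\langle S,X\rangle$ over all rank-one tensors $X$ of norm one. This is a finite convex function on $W$.

Suppose $M$ is differentiable at $T\ne0$, and let $X\in W$ be a maximizer for $T$, which exists by Theorem 1. The function $S\mapsto M(S)-\langle S,X\rangle$ is nonnegative on $W$ and vanishes at $T$. Hence $X$ is the gradient of $M$ at $T$, taken in $W$. So $T$ has exactly one block-symmetric best rank-one approximation. By Corollary 3, it has no other.

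By (F2), the set of tensors in $W$ with more than one best rank-one approximation has measure zero. This set is defined by a first-order formula, so (F3) completes the proof. $\blacksquare$

**Remark (complex scalars).** The same argument shows that a block-symmetric complex multilinear form attains its maximum modulus, over unit vectors, at a tuple whose entries are proportional within each block. Maximize $\operatorname{Re}L$ in Step 2. If $x$ and $y$ in Step 3 are linearly independent over $\mathbb C$, then so are $u$ and $v$. Hence $u^2+v^2=(u+iv)(u-iv)\ne0$, and $(*)$ gives the same contradiction.
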